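# The optimal overhead of rateless set reconciliation, and the optimality of Gallager's codes on the erasure channel

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how many IBLT cells are needed to reconcile two sets when the size $d$ of their difference is unknown. We construct a single stream of cells whose first $(1+\varepsilon)d$ cells can be decoded by peeling, for every large $d$. The best previously proved factor for Rateless IBLTs was about $1.35$. We also determine the price. If each key touches $c\ln m$ of the first $m$ cells, the optimal factor is $1+(1+o(1))e^{-c}/c$ as $c\to\infty$.

The lower bound comes from an inequality for the rank of a random set of columns of an arbitrary fixed matrix. The same inequality gives an exact converse for LDPC codes. For integers $3\le k<r$, no linear code with the rate and parity-check density of the random $(k,r)$-regular code beats that code on the erasure channel, at any block length or erasure probability.

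## 1. Results

### 1.1 Reconciliation without knowing $d$

In an invertible Bloom lookup table (IBLT) [GM], each key is added to a random set of cells. Subtracting two parties' tables leaves the $d$ keys on which they differ. The *peeling* decoder repeatedly finds a cell with exactly one remaining key and removes that key. As usual, we assume fully random hashing and error-free recognition of such cells.

For known $d$, the problem is well understood. Walzer [Wal] used spatial coupling to peel up to the orientability threshold. Klausen, Pagh and Walzer [KPW] and Xu et al. [Xu] built sketches within a factor $1+\varepsilon$ of optimal size. Xu et al. also proved Walzer's conjecture that no distribution of independent $k$-sets beats that threshold.

For unknown $d$, there are two approaches. The self-sizing protocol of Wu et al. [W1], analysed in [W2], estimates $d$ from a failed table and then builds and sends a second table. A *rateless* scheme instead sends one fixed stream of cells until the receiver can decode.

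Formally, a **rateless scheme** is the law of a random set $S\subseteq\{1,2,\dots\}$ of cells. Each key receives an independent copy of $S$.

- The scheme has **cost** $c$ if $\mathbb E|S\cap[m]|\le(c+o(1))\ln m$ as $m\to\infty$.
- It has **overhead** $\eta$ if peeling recovers $d$ keys from the first $\lfloor\eta d\rfloor$ cells with probability tending to $1$ as $d\to\infty$.
- It is **conditionally independent** if, given a random type of the key, the events $v\in S$ are independent, with probabilities tending to $0$ as $v\to\infty$ uniformly in the type.

The Rateless IBLT of Yang, Gilad and Alizadeh [YGA] has cost $2$ and overhead $1.35$. Their irregular variant reaches about $1.10$ in simulations. Both are conditionally independent. Algebraic streams [MTZ] need only $d+O(1)$ symbols, but every key touches every symbol.

Let $\eta^*(c)$ be the infimum of the overheads of schemes of cost $c$. Put $E_1(z)=\int_1^\infty e^{-zs}\,ds/s$ and

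$$
\eta_+(c)=\sup_{\lambda>0}\frac{\exp(-cE_1(\lambda))}{1-e^{-\lambda}},\qquad
\eta_-(c)=\sup_{\lambda>0}\frac{\exp\big(-c\sum_{j\ge1}E_1(j\lambda)/j\big)}{1-e^{-\lambda}} .
$$

**Theorem 1.** Let $c>1$.

**(a)** For every $\eta>\eta_+(c)$ there is a conditionally independent scheme with cost $c$ and overhead $\eta$. A key's cells among the first $m$ can be listed in expected time $O(c\log m)$.

**(b)** Suppose that in some scheme of cost $c$, an expected $d-o(d)$ of the $d$ keys can be matched to distinct cells containing them among the first $\lfloor\eta d\rfloor$. Then $\eta\ge\eta_-(c)$. If the scheme is conditionally independent, then $\eta\ge\eta_+(c)$.

**(c)** We have $1<\eta_-(c)\le\eta^*(c)\le\eta_+(c)$. As $c\to\infty$, the two bounds differ by $O(e^{-2c})$, and
$$\eta^*(c)=1+\big(1+O(1/c)\big)\frac{e^{-c}}{c}.$$

Evaluating the formulas gives:

| cost $c$ | $\eta^*(c)$ is at least | $\eta^*(c)$ is at most |
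|---|---|---|
| 2 | 1.045 | 1.055 |
| 3 | 1.011 | 1.013 |
| 5 | 1.0010 | 1.0011 |

So at the cost of the original Rateless IBLT, the excess communication falls from 35% to 5.5%. Overhead $1+\varepsilon$ needs cost exactly $\ln\frac1\varepsilon-\ln\ln\frac1\varepsilon+o(1)$. The matching condition in (b) is necessary for every decoder when keys carry long payloads (Section 4).

**Corollary 2.** For every function $\omega(m)\to\infty$ there is a single scheme that has overhead $\eta$ for every $\eta>1$ and satisfies $\mathbb E|S\cap[m]|\le\omega(m)\ln m$ for large $m$. No scheme with $\mathbb E|S\cap[m]|=O(\log m)$ has overhead $\eta$ for every $\eta>1$.

### 1.2 An exact converse for LDPC codes

Decoding an IBLT is erasure decoding, with keys as erased symbols and cells as parity checks. The corresponding question for codes goes back to Gallager [Gal]: how good can a code with a sparse parity-check matrix be?

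Consider codes of length $n$ and rate $1-k/r$ with at most $kn$ nonzero parity-check entries. The best converse we know of that covers every such code is the Gallager-type bound of Sason and Urbanke [SU]. It says that a correctable erasure probability $p$ satisfies
$$p\le\frac kr\big(1-(1-p)^r\big).$$

The benchmark on the other side is the random $(k,r)$-regular code. For $h\in(0,1]$ write $y=(1-h)^{r-1}$ and

$$
p(h)=\frac{h}{(1-y)^{k-1}},\qquad P(h)=h(1-y)-\frac kr\big(1-(1-h)^r-rhy\big). \tag{1}
$$

For integers $3\le k<r$, the function $P$ has a unique zero $h^*\in(0,1)$ and is positive to its right (Section 3). Let $p^*=p(h^*)$. Define $\sigma(p)=0$ for $p\le p^*$. For $p>p^*$ define $\sigma(p)=P(h)$, where $h$ is the largest solution of $p(h)=p$. Since $p(1)=1$, this solution exceeds $h^*$, so $\sigma(p)>0$.

Two facts about these quantities are known.

- The conditional entropy per bit of the random binary $(k,r)$-regular code tends to $\sigma(p)$. In particular, its maximum-likelihood threshold is $p^*$ (Méasson, Montanari and Urbanke [MMU]).
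- Spatially coupled codes of column weight $k$ approach rate $1-k/r$ and threshold $p^*$ under peeling (Kudekar, Richardson and Urbanke [KRU]).

Both facts concern particular ensembles. We prove that no code does better.

**Theorem 3.** Let $3\le k<r$ be integers and let $\varepsilon\ge0$. Let $C$ be a linear code over any field, of any length $n$ and rate at least $1-k/r-\varepsilon$. Suppose it has a parity-check matrix with at most $kn$ nonzero entries. Erase each symbol independently with probability $p$, and let $D$ be the dimension of the affine space of codewords consistent with the received word. Then
$$\mathbb E D\ge(\sigma(p)-\varepsilon)\,n .$$
If $\sigma(p)>\varepsilon$, the codeword is uniquely determined with probability at most $e^{-2(\sigma(p)-\varepsilon)^2n}$.

There is no assumption of regularity, girth or randomness of the code. Hence the best erasure threshold at this rate and density is exactly $p^*$. For rate $1/2$ and three entries per column on average, it was known to lie between $0.48815$ and $0.49134$. It equals $0.48815\ldots$.

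The theorem of [Xu] concerns independent keys, which corresponds to $r\to\infty$. It does not imply Theorem 3, because fixed codes beat its threshold. For $k=3$, independent keys allow $0.918$ keys per cell, while the $(3,6)$ code corrects $0.976$ erasures per check.

### 1.3 Method and scope

Both converses follow from Theorem 4 below, whose proof replaces columns by random unit vectors. That idea comes from the interpolation method for random ensembles [FL, Mon, CEG]. Our matrix is fixed and may have many short cycles. We therefore choose the probabilities of the unit vectors adaptively, one at a time, and apply Harris's inequality along the resulting chain of subspaces.

The construction in Theorem 1(a) applies spatial coupling [KRU, Wal] to the stream of [YGA]. Its analysis is a version of the potential-function argument of [YJNP], adapted to a recursion that is singular at zero.

We do not close the $O(e^{-2c})$ gap for general rateless schemes, and we do not study their performance for small $d$. We make no claim about other channels.

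## 2. A rank inequality for every matrix

For $\kappa\in(0,1]$ and $y\in[0,1]$ define

$$
\varphi_\kappa(y)=\max_{t\ge0}\big\{y(1-e^{-t})-\kappa t\big\}
=\begin{cases}0,&y\le\kappa,\\ y-\kappa-\kappa\ln(y/\kappa),&y\ge\kappa.\end{cases}
$$

Thus $\varphi_\kappa'(y)=(1-\kappa/y)^+$ and $\varphi_\kappa(1)=1-\kappa+\kappa\ln\kappa\le1$.

We use Harris's inequality [Har]: increasing events $A_i$ of finitely many independent coins satisfy $\Pr(\bigcap A_i)\ge\prod\Pr(A_i)$.

**Theorem 4.** Let $H$ be a matrix over any field, with row set $V$. Let $S_x\subseteq V$ be the support of column $x$. Let $X$ contain each column independently with probability $p$. For any numbers $\kappa_v\in(0,1]$, put

$$
\beta_x=\min_{y\in[0,1]^{S_x}}\Big\{p\prod_{v\in S_x}(1-y_v)+\sum_{v\in S_x}\varphi_{\kappa_v}(y_v)\Big\}.
$$

Then
$$\mathbb E\big[\,|X|-\operatorname{rank}H_X\big]\ \ge\ \sum_x\beta_x-\sum_{v\in V}\varphi_{\kappa_v}(1).$$

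*Proof.* We maintain a finite list of vectors, each present independently with its own probability. Let $\rho$ be the expected dimension of the span of the present vectors. Initially the list consists of the columns, each with probability $p$. We replace the columns one at a time by unit vectors $e_v$.

Suppose column $H_x$ is next, with $S_x=\{v_1,\dots,v_j\}$. Let $W_0$ be the span of the present vectors of the list with item $x$ removed. For $i=1,\dots,j$ in order:

1. Put $y_i=\Pr(e_{v_i}\notin W_{i-1})$.
2. Let $t_i$ attain the maximum defining $\varphi_{\kappa_{v_i}}(y_i)$.
3. Add a new copy of $e_{v_i}$ to the list, with probability $1-e^{-t_i}$. Let $W_i=W_{i-1}+\langle e_{v_i}\rangle$ if this copy is present, and $W_i=W_{i-1}$ otherwise.

The numbers $y_i$ and $t_i$ are deterministic, so all coins remain independent. Now delete $x$ from the list. The new expected dimension is

$$
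\rho_{\rm new}=\mathbb E\dim W_0+\sum_i y_i(1-e^{-t_i})
=\mathbb E\dim W_0+\sum_i\big(\varphi_{\kappa_{v_i}}(y_i)+\kappa_{v_i}t_i\big).
$$

The events $A_i=\{e_{v_i}\in W_{i-1}\}$ are increasing. If all of them occur, then $W_0=W_1=\dots=W_j$. In that case $W_0$ contains every $e_{v_i}$, and hence contains $H_x$. Harris's inequality gives $\Pr(H_x\in W_0)\ge\prod_i(1-y_i)$. Therefore

$$
\rho_{\rm old}=\mathbb E\dim W_0+p\Pr(H_x\notin W_0)\le \mathbb E\dim W_0+p-p\prod_i(1-y_i).
$$

Subtracting,
$$\rho_{\rm old}-\rho_{\rm new}\le p-\beta_x-\sum_i\kappa_{v_i}t_i. \tag{2}$$

When all columns have been replaced, let $T_v$ be the sum of the parameters $t$ of the copies of $e_v$. Only unit vectors remain, so $\rho=\sum_v(1-e^{-T_v})$. Summing (2) over the columns gives

$$
\mathbb E\operatorname{rank}H_X\le\mathbb E|X|-\sum_x\beta_x+\sum_v\big(1-e^{-T_v}-\kappa_vT_v\big).
$$

Each term of the last sum is at most $\varphi_{\kappa_v}(1)$. ∎

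## 3. Proof of Theorem 3

We first evaluate Theorem 4 under a side condition. This step holds for real $k$ and $r$.

**Lemma 5.** Let $k,r>1$ and $h\in(0,1)$. Put $\kappa=(1-h)^r$ and $p=p(h)$, and suppose that
$$\sqrt\kappa\le1-p. \tag{3}$$
If $H$ has $n$ columns, $m$ rows and at most $kn$ nonzero entries, then
$$\mathbb E\big[\,|X|-\operatorname{rank}H_X\big]\ge nP(h)-(m-kn/r)^+ .$$

*Proof.* Apply Theorem 4 with every $\kappa_v=\kappa$. When $y_v\ge\sqrt\kappa$, the expression defining $\beta_x$ has partial derivative in $y_v$ at least $1-\sqrt\kappa-p\ge0$. So each minimum is attained with all coordinates in $[0,\sqrt\kappa]$.

Write a coordinate as $u=1-e^{-z}$, and let $[0,z_0]$ correspond to $u\in[0,\sqrt\kappa]$. Put $\psi(z)=\varphi_\kappa(u)$. Then $\psi(0)=0$ and
$$\psi'(z)=(1-\kappa/u)^+(1-u)=(1+\kappa-u-\kappa/u)^+ .$$
This is nondecreasing for $u\le\sqrt\kappa$, so $\psi$ is convex on $[0,z_0]$.

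Let $z_{xv}$ be the minimizers. There are at most $kn$ of them. Put $\bar z=\frac1{kn}\sum z_{xv}\in[0,z_0]$. Apply Jensen's inequality to the exponential and to $\psi$, giving any unused weight to the point $0$:

$$
\sum_x\beta_x=\sum_x p\,e^{-\sum_vz_{xv}}+\sum_{x,v}\psi(z_{xv})\ \ge\ n\big[pe^{-k\bar z}+k\psi(\bar z)\big].
$$

The bracket is convex in $\bar z\in[0,z_0]$. With $u=1-e^{-\bar z}$, its derivative is
$$k(1-u)\big[(1-\kappa/u)^+-p(1-u)^{k-1}\big].$$
This vanishes at $u=y=(1-h)^{r-1}$, where both terms equal $h$. That point is in range, since $h\le p$ and (3) give $y=\kappa/(1-h)\le\sqrt\kappa$. Hence

$$
\sum_x\beta_x\ge n\big[p(1-y)^k+k\varphi_\kappa(y)\big]=n\Big[h(1-y)+khy+\frac kr\kappa\ln\kappa\Big].
$$

Subtracting $m\varphi_\kappa(1)\le\frac{kn}r(1-\kappa+\kappa\ln\kappa)+(m-kn/r)^+$ gives the claim. ∎

Now let $3\le k<r$ be integers, and let $B\sim\operatorname{Bin}(r,h)$. Then $rh(1-y)=\mathbb E[B;B\ge2]$, so (1) becomes
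$$P(h)=\tfrac1r\Pr(B\ge2)\,\big(\mathbb E[B\mid B\ge2]-k\big).$$
The conditional mean increases strictly from $2$ to $r$, because its derivative in $\ln\frac h{1-h}$ is the conditional variance. So $P$ has a unique zero $h^*\in(0,1)$ and is positive beyond it.

**Lemma 6.** Condition (3) holds for all $h\in[h^*,1)$.

*Proof.* Write $q=1-h$ and $q^*=1-h^*$. We first treat $h=h^*$.

Conditioning on the position of the second success shows that $k=\mathbb E[B\mid B\ge2]\le2+(r-2)h^*$. Hence $q^*\le\frac{r-k}{r-2}\le\frac{r-3}{r-2}$, and

$$
(q^*)^r\le\Big(\frac{r-k}{r-2}\Big)^2\Big(1-\frac1{r-2}\Big)^{r-2}\le\Big(1-\frac kr\Big)^2 .
$$

The last step uses $(1-\frac1{r-2})^{r-2}\le(1-\frac2r)^2$. For $r=4$ this reads $\frac14\le\frac14$. For $r=5$ it reads $\frac8{27}\le\frac9{25}$. For $r\ge6$ it follows from $\frac1e<\frac49$.

Next let $F(h)=\Pr(B\ge2)/(1-y)^k$. Differentiation gives
$$F'(h)=r(r-1)q^{r-2}(1-y)^{-k-1}P(h).$$
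So $F(h^*)\le F(1)=1$. Since $P(h^*)=0$, we have $p^*=\frac krF(h^*)\le\frac kr$. Thus $(q^*)^{r/2}\le1-k/r\le1-p^*$, which is (3) at $h^*$.

For $h>h^*$, expand $(1-y)^{-(k-1)}=1+\sum_{j\ge1}b_jy^j$, where $b_j\ge0$. After division by $q$, condition (3) reads

$$
q^{r/2-1}+\sum_{j\ge1}b_j(1-q)\,q^{(r-1)j-1}\le1 .
$$

Every term on the left is nondecreasing in $q$ on $[0,\frac{r-2}{r-1}]$. This interval contains $q^*$, so the inequality holds for all $q\le q^*$. ∎

*Proof of Theorem 3.* Delete redundant rows of the parity-check matrix $H$, leaving $m\le(k/r+\varepsilon)n$ rows. If $X$ is the erased set, then $D=|X|-\operatorname{rank}H_X$.

The bound is trivial for $p\le p^*$. For $p^*<p<1$ it follows from Lemmas 5 and 6. For $p=1$ it follows from $\sigma(1)=1-k/r$.

Changing one erasure changes $D$ by at most $1$. McDiarmid's inequality therefore gives $\Pr(D=0)\le\exp(-2(\mathbb ED)^2/n)$. ∎

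## 4. The rateless lower bound

**Lemma 7.** Give $d$ keys independent copies of a random subset $S$ of a finite set $V$. Let $\nu$ be the size of a maximum matching of keys to cells containing them. For any $\kappa_v\in(0,1]$,

$$
\mathbb E[d-\nu]\ge d\;\mathbb E\prod_{v\in S}(1-\kappa_v)-\sum_{v\in V}\varphi_{\kappa_v}(1)-\sqrt d .
$$

*Proof.* Draw $n\ge2d$ independent copies of $S$. Let $H$ have these sets as column supports, with distinct indeterminates as its nonzero entries. The rank of any set of columns is then its matching number, because distinct terms of a determinant cannot cancel.

Put $p=d/n\le1/2$. Taking $t=0$ and $t=-\ln(1-p)\le p+p^2$ in the definition of $\varphi_\kappa$ shows that
$$\varphi_\kappa(y)\ge p(y-\kappa)^+-p^2 .$$
Also $\prod(1-y_v)\ge\prod(1-\kappa_v)-\sum(y_v-\kappa_v)^+$. Together these give
$$\beta_x\ge p\prod_{v\in S_x}(1-\kappa_v)-p^2|V| .$$

Apply Theorem 4 and average over the supports. This proves the inequality for $\operatorname{Bin}(n,p)$ independent keys, with error $d^2|V|/n$ in place of $\sqrt d$. Adding or deleting a key changes the number of unmatched keys by at most $1$, and $\mathbb E|\operatorname{Bin}(n,p)-d|\le\sqrt d$. Let $n\to\infty$. ∎

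Constant $\kappa_v$ recovers the unit-capacity case of Walzer's conjecture, already proved in [Xu]. For a stream we let $\kappa_v$ depend on the position of the cell, and we average over all scales.

*Proof of Theorem 1(b).* Fix $\lambda>0$. For real $M\to\infty$, take $d=\lceil M/\eta\rceil$ keys and the cells $v\le M$. This omits only $O(1)$ of the first $\lfloor\eta d\rfloor$ cells, so $\mathbb E[d-\nu]=o(M)$.

Choose $\kappa_v=e^{-\lambda M/v}$. Since $\varphi_{\kappa_v}(1)$ decreases in $v$,

$$
\sum_{v\le M}\varphi_{\kappa_v}(1)\le M\int_0^1\big[1-e^{-\lambda/u}(1+\lambda/u)\big]du=M(1-e^{-\lambda}).
$$

Here the integrand has antiderivative $u-ue^{-\lambda/u}$. Lemma 7 gives

$$
\limsup_{M\to\infty}\ \mathbb E\prod_{v\in S,\,v\le M}\big(1-e^{-\lambda M/v}\big)\le\eta\,(1-e^{-\lambda}). \tag{4}
$$

Put $\pi_v=\Pr(v\in S)$ and $f(s)=-\ln(1-e^{-\lambda s})$. By Jensen's inequality, the expectation in (4) is at least $e^{-A(M)}$, where $A(M)=\sum_{v\le M}\pi_vf(M/v)$.

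Let $I=\int_1^\infty f(s)\,ds/s=\sum_{j\ge1}E_1(j\lambda)/j$. The cost assumption gives

$$
\int_1^TA(M)\,\frac{dM}M\le I\sum_{v\le T}\pi_v\le(cI+o(1))\ln T .
$$

Hence $\liminf A(M)\le cI$, and (4) yields $e^{-cI}\le\eta(1-e^{-\lambda})$. As $\lambda$ was arbitrary, $\eta\ge\eta_-(c)$.

Now suppose the scheme is conditionally independent, with probabilities $q_v(\tau)$ for type $\tau$. The expectation in (4) equals $\mathbb E_\tau\prod_{v\le M}(1-q_v(\tau)\kappa_v)$. We have $\sup_{v,\tau}q_v(\tau)\kappa_v\to0$ as $M\to\infty$. By Jensen's inequality the expectation is therefore at least
$$\exp\Big(-(1+o(1))\sum_{v\le M}\pi_v\kappa_v\Big).$$
The same argument now applies with $f(s)=e^{-\lambda s}$ and $I=E_1(\lambda)$. It gives $\eta\ge\eta_+(c)$. ∎

**Why the matching condition is necessary.** Successful peeling matches each key to the cell that revealed it. For an arbitrary decoder, suppose each key carries an independent uniform $b$-bit payload. Suppose also that each cell holds $(1+o(1))b$ bits, computed from the keys and payloads in that cell.

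Reveal the keys and their cell sets to the decoder. By König's theorem, some collection of $\nu$ cells and keys meets every incidence. The contents of those cells and the payloads of those keys determine all the cells. So the cells carry at most $(1+o(1))\,b\,\mathbb E\nu$ bits about the payloads. By Fano's inequality, recovery with probability $1-o(1)$ forces $\mathbb E\nu=d-o(d)$.

## 5. The rateless construction

This section proves Theorem 1(a). Note that $\eta_+=\eta_+(c)\ge1$, by letting $\lambda\to\infty$. Given $\eta>\eta_+$, fix $\gamma\in(\eta_+,\eta)$. Put $\epsilon_w=\int_0^1\ln(1+\frac1{wu})\,du$, which tends to $0$ as $w\to\infty$. Choose an integer $w\ge c$ with

$$
c\,\epsilon_w<(\gamma-\eta_+)(1-e^{-c/\gamma}). \tag{5}
$$

Then choose $L$ so large that $N=L+w-1$ satisfies $\gamma N/L<\eta$.

**The scheme.** The cells are pairs $(s,j)$, with *lane* $s\in[N]$ and *depth* $j\ge1$. They are sent in order of depth. Each key does the following.

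1. It picks a uniform *position* $i\in[L]$.
2. It draws a Poisson process on $[1,\infty)$ with intensity $c\,dt/t$. Starting from $t=1$, the successive points are generated by $t\leftarrow tU^{-1/c}$, with $U$ uniform on $(0,1)$.
3. For each point $t$, it picks a uniform lane $s\in\{i,\dots,i+w-1\}$ and joins cell $(s,\lfloor t\rfloor)$. Repeats are ignored.

The expected number of points of depth at most $m$ is $c\ln(m+1)$. This gives the stated cost and running time.

Put $\theta=c/w\le1$. Given its position, a key joins each cell $(s,j)$ in its $w$ lanes independently, with probability

$$
q_j=1-\Big(\frac j{j+1}\Big)^\theta\in\Big[\frac\theta{j+1},\frac\theta j\Big]. \tag{6}
$$

So the scheme is conditionally independent.

Let $J=\lceil\gamma d/L\rceil$. For large $d$ we have $NJ\le\eta d$. Extra cells never hurt peeling, so it suffices to decode from the cells of depth at most $J$.

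### Step 1: a recursion tends to zero

Let $G(y)=cE_1(cy/\gamma)$, with $G(0)=\infty$. Take a sequence $(x_i)_{i\ge1}$ in $[0,1]$, and put $x_i=0$ for $i\le0$. Define

$$
y_s=\frac1w\sum_{l=0}^{w-1}x_{s-l},\qquad
(\Phi x)_i=\exp\Big(-\frac1w\sum_{l=0}^{w-1}G(y_{i+l})\Big)\quad(i\ge1). \tag{7}
$$

**Lemma 8.** For every $i$, we have $(\Phi^R\mathbf 1)_i\to0$ as $R\to\infty$.

*Proof.* The map $\Phi$ preserves order, is continuous in each coordinate, and maps nondecreasing sequences to nondecreasing sequences. So $\Phi^R\mathbf 1$ decreases to a fixed point $x$ that is nondecreasing in $i$.

Suppose that $a=\lim_i x_i>0$, and let $i_0$ be the first index with $x_{i_0}>0$. Write $\Delta x_i=x_i-x_{i-1}$, and likewise for $y$. The sequence $y_s$ is positive exactly for $s\ge i_0$. It increases to $a$, with $0\le\Delta y_s\le a/w$.

Since $\Delta y_s=\frac1w\sum_l\Delta x_{s-l}$, the fixed-point equation gives an identity between sums of nonnegative terms:

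$$
\sum_{i\ge i_0}\Delta x_i\,\ln\frac1{x_i}=\sum_{s\ge i_0}\Delta y_s\,G(y_s). \tag{8}
$$

The left side is at most $\int_0^a\ln\frac1u\,du=a-a\ln a$.

The function $G$ is decreasing, with $-G'(u)\le c/u$. Put $\lambda=ca/\gamma$. The right side of (8) is at least

$$
\int_0^aG(u+a/w)\,du\ge\int_0^aG(u)\,du-ca\epsilon_w
=\gamma(1-e^{-\lambda})+caE_1(\lambda)-ca\epsilon_w .
$$

For every real $b$ we have $a-a\ln a-ab\le e^{-b}$. Taking $b=cE_1(\lambda)$, we obtain

$$
\gamma(1-e^{-\lambda})-ca\epsilon_w\le e^{-cE_1(\lambda)}\le\eta_+(1-e^{-\lambda}).
$$

By concavity, $1-e^{-\lambda}\ge a(1-e^{-c/\gamma})$. Dividing by $a$ gives $(\gamma-\eta_+)(1-e^{-c/\gamma})\le c\epsilon_w$, which contradicts (5). ∎

### Step 2: peeling recovers all but $o(d)$ keys

Fix $R$ and $\delta\in(0,1)$, and use only the cells with $\delta J<j\le J$. Given the positions, incidences with these cells are independent. Their probabilities are $(1+o(1))\theta/j=O(1/d)$. With probability $1-o(1)$, each position holds $(1+o(1))d/L$ keys.

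Explore the neighbourhood of one key to distance $2R$. By the usual Poisson approximation, it is a tree with probability $1-o(1)$, and it converges in law to the following branching process.

- A key at position $i$ has child cells in each lane $s\in\{i,\dots,i+w-1\}$. Their relative depths $u=j/J$ form a Poisson process on $(\delta,1]$ with intensity $\theta\,du/u$.
- A cell in lane $s$ at relative depth $u$ has $\operatorname{Poisson}(\theta/(\gamma u))$ child keys at each position in $\{s-w+1,\dots,s\}\cap[L]$.

Call a key *$R$-recovered* if it has a child cell all of whose children are $(R-1)$-recovered. No key is $0$-recovered. On a tree neighbourhood, peeling recovers an $R$-recovered root.

Suppose keys at position $i$ fail to be $(R-1)$-recovered with probability $x_i$, and put $x_i=0$ outside $[L]$. A cell $(s,u)$ then has no failing child with probability $e^{-cy_s/(\gamma u)}$. By Poisson thinning, the failure probabilities follow (7), with $G$ replaced by
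$$G_\delta(y)=c\int_\delta^1e^{-cy/(\gamma u)}\,\frac{du}u$$
and with the coordinates $i>L$ set to zero.

Not setting these coordinates to zero only increases the iterates. Also $e^{-G_\delta/w}\to e^{-G/w}$ uniformly on $[0,1]$ as $\delta\to0$, by Dini's theorem. Letting first $d\to\infty$ and then $\delta\to0$, we get

$$
\limsup_{d\to\infty}\Pr(\text{a given key is not recovered})\le\max_{i\le L}(\Phi^R\mathbf 1)_i .
$$

This holds for every $R$. By Lemma 8, the expected number of unrecovered keys is $o(d)$.

### Step 3: peeling finishes

The unrecovered keys form a *stopping set*: no cell of depth at most $J$ contains exactly one of them.

Fix a set of $t\le J$ keys and condition on their positions. Let $t_s\le t$ of them have access to lane $s$, so that $\sum_st_s=wt$. By (6), for $j>t$ the cell $(s,j)$ contains exactly one of them with probability
$$t_sq_j(1-q_j)^{t_s-1}\ge\frac{t_s\theta}{j+1}\Big(1-\frac tj\Big).$$

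These events are independent across cells, and $\sum_{t<j\le J}\frac{1-t/j}{j+1}\ge\ln(J/t)-3$. So the set is a stopping set with probability at most $(e^3t/J)^{ct}$.

Since $J\ge d/L$, the expected number of stopping sets of size $t$ is at most

$$
\Big(\frac{ed}t\Big)^t\Big(\frac{e^3Lt}d\Big)^{ct}=\big[K(t/d)^{c-1}\big]^t,\qquad K=e^{1+3c}L^c .
$$

Choose $\alpha\in(0,1/L]$ with $K\alpha^{c-1}\le1/2$. The sum of these bounds over $1\le t\le\alpha d$ tends to $0$, by dominated convergence.

By Step 2 and Markov's inequality, at most $\alpha d$ keys remain with probability $1-o(1)$. Hence, with probability $1-o(1)$, none remain. This proves Theorem 1(a). ∎

## 6. Asymptotics, and a single stream with overhead $1+o(1)$

*Proof of Theorem 1(c).* Parts (a) and (b) give $\eta_-\le\eta^*\le\eta_+$. For fixed $c$ and $\lambda\to\infty$, the logarithm of the ratio defining $\eta_-$ is $(1+o(1))e^{-\lambda}$. So $\eta_-(c)>1$.

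The logarithm of the ratio defining $\eta_+$ has derivative $e^{-\lambda}\big(c/\lambda-1/(1-e^{-\lambda})\big)$. It is therefore maximized at the positive root of $\lambda=c(1-e^{-\lambda})$. As $c\to\infty$, this root is $\lambda=c-O(ce^{-c})$. Using $E_1(\lambda)=e^{-\lambda}(\lambda^{-1}-\lambda^{-2}+O(\lambda^{-3}))$, we find

$$
\ln\eta_+=-\ln(1-e^{-\lambda})-cE_1(\lambda)=\big(1+O(1/c)\big)\frac{e^{-c}}c .
$$

Using the same $\lambda$ in $\eta_-$ gives
$$0\le\ln\eta_+-\ln\eta_-\le c\sum_{j\ge2}E_1(j\lambda)/j=O(e^{-2c}).\qquad∎$$

*Proof of Corollary 2.* The negative statement follows from $\eta_-(c)>1$ for every $c>1$.

For the construction, give each key a uniform label on a circle of length $1$. Lay arcs $I_1,I_2,\dots$ of lengths $1,\frac12,\frac13,\dots$ end to end around the circle. *Substream* $l$ encodes the keys with labels in $I_l$, using a scheme from Theorem 1 with overhead $1+1/l$. For fixed $l$, its first $n_l(d)=\lceil(1+1/l)^2d/l\rceil$ cells recover its keys with probability tending to $1$ as $d\to\infty$.

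Let $a_j$ be the largest index with $\sum_{l=a_j}^j1/l\ge1$. The arcs $I_{a_j},\dots,I_j$ cover the circle, and $a_j$ is nondecreasing and unbounded.

Choose a rapidly increasing sequence $2\le d_1<d_2<\cdots$ with $jd_{j-1}=o(d_j)$. For $d_j\le d<d_{j+1}$, say that $d$ *requests* the first $n_l(d)$ cells of each substream $l$ with $a_j\le l\le j$. Send the cells in order of the least $d$ that requests them, keeping each substream in its own order.

If $d_j$ is large enough, the cells requested by any such $d$ recover all $d$ keys with probability at least $1-1/j$. These cells lie in a prefix of length at most

$$
\sum_{l=a_{j-1}}^jn_l(d)+\sum_{l<a_{j-1}}n_l(d_{j-1})=(1+o(1))\,d,
$$

because $\sum_{l=a_{j-1}}^j1/l\le1+1/a_{j-1}+1/j$.

Finally, let $d_j\le m<d_{j+1}$. The value $d=m$ requests at least $m$ cells, so the first $m$ cells come from substreams $l\le j$. A key lies in at most $C_j\ln m$ of them in expectation, where $C_j$ depends only on $j$. Take $d_j$ so large that $\omega(m)\ge C_j$ for all $m\ge d_j$. ∎
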